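# Binding and lifetime of two bosonic atoms in a lattice with a weak parabolic trap at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two atoms in an optical lattice can be bound by either attraction or repulsion. At strong coupling, a weak parabolic trap has been seen numerically to favour the repulsive dimer. We prove this asymmetry for every interaction strength $U$ and in every dimension. For tunnelling $J$ and trap strength $\Omega$, the repulsive dimer is governed by $\lambda=U^{3/2}/(J\sqrt\Omega)$. Its two atoms occupy different sites with probability of order $1/\lambda$, whereas for an attractive dimer this probability stays finite as $\Omega\to0$. Although energy conservation allows the repulsive dimer to dissociate, it survives for a time exponential in $\lambda$. At fixed $U/J$ and $\Omega\to0$, it survives forever outside an exponentially small set of interaction strengths. In the one-dimensional weak-coupling limit it does dissociate, and we bound its lifetime from both sides by exponentials of $\lambda$.

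## I. Introduction

Cold atoms in optical lattices realize the Hubbard model with tunable parameters [1]. The lattice is usually accompanied by a weak parabolic trap, which turns the bottom of the Bloch band into an oscillator ladder and localizes the states of high energy [2]. Interactions add bound atom pairs, which exist even for repulsion [3]. In a flat lattice the two-body problem is exactly solvable [4], and a pair at the corner of the Brillouin zone is confined to a single site for any $U\neq0$ [4,5]. A symmetry of the flat lattice relates the two signs of $U$ [6].

The trap breaks this symmetry. Valiente and Petrosyan [7] treated trapped dimers in one dimension for $|U|\gg J$, using the second-order effective Hamiltonian of Ref. [8]. They obtained an oscillator ladder of dimer states and found in simulations that repulsive dimers are bound more tightly than attractive ones. Sørensen and Mølmer [9] later developed a Born–Oppenheimer approximation, aimed at strong attraction, and tested it numerically. Neither treatment controls the errors or the behaviour at long times. This matters for repulsion, since the atoms can separate and store the energy $U$ in the trap at distances of order $\sqrt{U/\Omega}$. The dimer levels therefore lie among levels of unbound atoms.

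Here we remove the restrictions to strong coupling and to one dimension, and we settle the long-time behaviour up to an exponentially small set of couplings. We first show that attractive dimers retain a finite spread over neighbouring sites. We then construct the repulsive dimer ladder with exponential accuracy, prove its stability at all times, and show that the exponent of the lifetime has the optimal order.

Exponentially accurate adiabatic reductions [10] and exponentially narrow resonances [11] are known for molecular systems. In our problem the gap $U$ may be much smaller than the bandwidth, and the trap also acts on the relative coordinate, so we give direct proofs. They use exponential weights in the manner of Ref. [12] and the idea of removing resonances by varying a parameter [13].

## II. The model

We consider two bosons on $\mathbb Z^d$, with $\hbar=1$ and

$$
H=\sum_j\Big[\Omega|j|^2\hat n_j+\frac U2\hat n_j(\hat n_j-1)\Big]-J\sum_{\langle jl\rangle}\big(b_j^\dagger b_l+b_l^\dagger b_j\big),\qquad J,\Omega>0 .
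$$

*Centre-of-mass representation.* For atoms at sites $j$ and $l$, put $r=j-l$ and Fourier transform in $(j+l)/2$. Write the total quasimomentum as $(\pi,\dots,\pi)+\kappa$, with $\kappa\in(-\pi,\pi)^d$. Then

$$
H=UP+V+T,\qquad V=-2\Omega\nabla_\kappa^2+\frac\Omega2|r|^2,\qquad T=2J\sum_{\mu=1}^d\sin\frac{\kappa_\mu}{2}\,\tau_\mu , \tag{1}
$$

where $P$ projects on $r=0$ and $(\tau_\mu\psi)(r)=\psi(r+e_\mu)+\psi(r-e_\mu)$. Wavefunctions are even in $r$ and acquire a factor $(-1)^{r_\mu}$ under $\kappa_\mu\to\kappa_\mu+2\pi$.

We put $Q=1-P$ and call $\|Q\psi\|^2$ the off-site fraction. States with $Q\psi=0$ are called on-site. Note that

$$
PTP=0,\qquad PT^2P=b^2P,\qquad b^2=8J^2\sum_\mu\sin^2\frac{\kappa_\mu}2 .
$$

The origin of the asymmetry is visible in Eq. (1). A weak trap selects the minimum of the dimer band. For repulsion this minimum is at $\kappa=0$, where $T$ vanishes. For attraction it is at zero total quasimomentum, where $T$ is largest.

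## III. Interaction-bound dimers

*Attractive dimers.* Let $U<0$, and let $E_{\rm f}(U)$ be the bottom of the spectrum at $\Omega=0$. Since $V\ge0$, every normalized state obeys, for $s>0$,

$$
\frac{E_{\rm f}(U+s)-\langle H\rangle}{s}\le\langle P\rangle\le\frac{\langle H\rangle-E_{\rm f}(U-s)}{s}. \tag{2}
$$

Finitely supported trial states show that any fixed number of the lowest eigenvalues tend to $E_{\rm f}(U)$ as $\Omega\to0$. For these states $\langle P\rangle\to E_{\rm f}'(U)$, wherever the derivative exists. In one dimension $E_{\rm f}=-\sqrt{U^2+16J^2}$ [4], so

$$
\|Q\psi\|^2\to1-\frac{|U|}{\sqrt{U^2+16J^2}} . \tag{3}
$$

In any dimension the off-site fraction stays away from zero, because $\langle H\rangle\ge U-8dJ\|Q\psi\|$ and $E_{\rm f}(U)<U$. In three dimensions it tends to one below the binding threshold $|U|\simeq7.9J$, where $E_{\rm f}$ is constant.

For weak attraction, bounding $P$ by the projector on $r_1=0$ gives $E_{\rm f}(U-s)\ge-4dJ-(|U|+s)^2/8J$. A Gaussian trial state has energy at most $-4dJ+C\sqrt{J\Omega}$. With $s=|U|+J^{3/4}\Omega^{1/4}$, Eq. (2) then gives, for the ground state,

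$$
\langle P\rangle\le C\big[|U|/J+(\Omega/J)^{1/4}\big]. \tag{4}
$$

*Repulsive dimers.* Fix any number $u\ge1$, let $0<U\le uJ$, and define

$$
\lambda=\frac{U^{3/2}}{J\sqrt\Omega},\qquad \omega=4J\sqrt{\frac\Omega U}=\frac{4U}\lambda,\qquad \ell=\frac{U}{J\sqrt\lambda}.
$$

From now on $c$ and $C$ denote positive constants that depend only on $d$ and $u$, and $\lambda$ is assumed to exceed such a constant. In statements about a fixed number of quanta $n$, the constants and the threshold may also depend on $n$.

By on-site oscillator states we mean Hermite functions of $\kappa/\ell$ at $r=0$. Up to exponentially small terms these are the staggered states of Ref. [7]. The lowest one is

$$
\phi_0\propto\sum_j(-1)^{j_1+\dots+j_d}\,e^{-|j|^2\sqrt{\Omega U}/2J}\,|2_j\rangle .
$$

**(i)** *There are a constant $\gamma>0$ and orthonormal states $\Psi_\alpha$, with energies $U\le E_\alpha\le(1+\gamma)U$, such that*

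$$
\|(H-E_\alpha)\Psi_\alpha\|\le Ue^{-c\lambda}, \tag{5}
$$

$$
E_\alpha=U+\omega\Big(n_\alpha+\frac d2\Big)+O\Big(\frac{U(n_\alpha+1)^2}{\lambda^2}\Big). \tag{6}
$$

*Here $n_\alpha$ runs in increasing order through the numbers of quanta of a $d$-dimensional isotropic oscillator, with multiplicity, and all levels with $n_\alpha\le c\lambda$ occur. For fixed $n$, each unit vector $\Psi$ in the span of the shell $n_\alpha=n$ lies within $O(\lambda^{-1/2})$ of an on-site oscillator state with $n$ quanta, and*

$$
\|Q\Psi\|^2=\frac{2n+d}{\lambda}+O(\lambda^{-2}). \tag{7}
$$

The frequency found in Ref. [7] for $U\gg J$ is thus correct at every repulsion. The contrast with attraction is greatest for $(J^2\Omega)^{1/3}\ll|U|\ll J$. There, by Eqs. (4) and (7), the on-site probability tends to zero for attraction and to one for repulsion. For the parameters of Ref. [7], $J/\Omega=140$ and $|U|=10J$, the leading terms of Eqs. (3) and (7) are $0.072$ and $0.0027$.

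We prove (i) in the next three paragraphs. We use units $U=1$, in which $\Omega J^2=\lambda^{-2}$ and $J\ge1/u$.

*Truncated Hamiltonian.* Let $H'$ be the expression (1) with $\kappa$ ranging over all of $\mathbb R^d$. Put

$$
q=\frac\kappa\ell,\quad p=-i\nabla_q,\quad \hat n=\frac{p^2+q^2-d}2,\quad m=\hat n+\sum_\mu|r_\mu|,\quad \Lambda=\frac{m+1}\lambda .
$$

For a small constant $\gamma$, let $M=\lfloor\gamma\lambda\rfloor$. Let $\mathcal F$ be spanned by the on-site states with $m\le M$ and the off-site states with $m\le M+2$. Denote its projector by $\Pi_{\mathcal F}$. On $\mathcal F$ we have $\Lambda\le2\gamma$.

We write $A=O(\Lambda^a)$ if

$$
\|e^{w}A\Lambda^{-a}e^{-w}\Pi_{\mathcal F}\|\le C
$$

for every real function $w(m)$ with Lipschitz constant at most $L$. Here $C$ may depend on $L$ but not on $\gamma\le1$, and only $L\le10$ is needed. Since $\log\Lambda$ is Lipschitz in $m$, orders add when such operators are compressed to $\mathcal F$ and multiplied.

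The operators $q_\mu$, $p_\mu$ and $\tau_\mu$ change $m$ by one. On level $m$, the first two have norm at most $\sqrt{2(m+1)}$. Also $\Omega\le u^2/\lambda^2$. Hence

$$
V=\frac{2p^2}\lambda+O(\Lambda^2),\qquad T=\sum_\mu\frac{q_\mu\tau_\mu}{\sqrt\lambda}+O(\Lambda^{3/2}). \tag{8}
$$

For the second formula, expand the sine. After extraction of $\Lambda^{3/2}$, its term of degree $k\ge3$ has weighted norm at most $C^k(k+2)^{k/2}/k!$, which is summable.

Equation (8), and everything derived from it, remains valid if $\ell$ and $M$ are changed by relative amounts $O(1/\lambda)$. We may therefore keep $\mathcal F$ fixed while $U$ varies over an interval of relative length $1/\lambda$.

With respect to $P$ and $Q$, write

$$
\tilde H=\Pi_{\mathcal F}H'\Pi_{\mathcal F}=\begin{pmatrix}1+V&B^\dagger\\B&D\end{pmatrix}.
$$

Both $B$ and $D$ are $O(\Lambda^{1/2})$. For small $\gamma$, the weighted norms of $D$ are at most $1/4$, so $(E-D)^{-1}=O(1)$ for $1/2\le E\le2$. Now expand

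$$
\Sigma(E)\equiv B^\dagger(E-D)^{-1}B=\frac{B^\dagger B}E+\frac{B^\dagger DB}{E^2}+\frac{B^\dagger D(E-D)^{-1}DB}{E^2}.
$$

The last term is $O(\Lambda^2)$. So is the second: $T$ changes the parity of $\sum_\mu|r_\mu|$, so only $V$ contributes to it. The linear part of $T$ maps on-site states of $\mathcal F$ into $\mathcal F$, which gives $B^\dagger B=2q^2/\lambda+O(\Lambda^2)$. Therefore

$$
V+\Sigma(E)=H_{\rm osc}+R,\qquad H_{\rm osc}=\frac{4\hat n+2d}\lambda,\qquad R=O(\Lambda^2)+(E-1)\,O(\Lambda). \tag{9}
$$

*Levels and wavefunctions.* For $E\ge1/2$ the block $D-E$ is negative. The number of eigenvalues of $\tilde H$ below $E$ therefore equals $\dim Q\mathcal F$ plus the number of eigenvalues of $V+\Sigma(E)$ below $E-1$. Since $V+\Sigma(E)\ge0$, there is no eigenvalue in $[1/2,1)$.

Let $E_\alpha$ be the eigenvalues in $[1,1+\gamma]$, in increasing order. Then $E_\alpha-1$ is the $\alpha$th eigenvalue of $V+\Sigma(E_\alpha)$. By Eq. (9), this operator lies between $H_{\rm osc}\pm C\Lambda(\Lambda+E_\alpha-1)$. For small $\gamma$, both bounds increase with $\hat n$. The min–max principle gives Eq. (6) and shows that all $n_\alpha\le c\lambda$ occur.

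Let $v=\phi+\xi$ be a normalized eigenvector with eigenvalue $E=E_\alpha$, where $\phi=Pv$ and $\xi=Qv$. Then

$$
(H_{\rm osc}-E+1)\phi=-R\phi,\qquad \xi=(E-D)^{-1}B\phi . \tag{10}
$$

Put $n_*=\lambda(E-1)/2\le\gamma\lambda/2$ and $w=\max(m-n_*,0)$. On $m>n_*$ we have $H_{\rm osc}-E+1\ge2\Lambda$. Moreover, $\|e^wR\Lambda^{-1}e^{-w}\|\le C\gamma\le1$. Hence

$$
2\|1_{m>n_*}\Lambda e^w\phi\|\le\|\Lambda e^w\phi\|\le\|1_{m>n_*}\Lambda e^w\phi\|+\frac{n_*+1}\lambda .
$$

It follows that $\|e^w\phi\|\le2$, and then $\|e^wv\|\le C$ by Eq. (10). The residual $(H'-E)v=(1-\Pi_{\mathcal F})(V+T)v$ is supported on $m>M$. Its norm is therefore at most $Ce^{-\gamma\lambda/2}$.

For a fixed shell $n$, the number $n_*$ is bounded, and so is each moment of $m$. Thus $\|R\phi\|=O(\lambda^{-2})$. The gaps of $H_{\rm osc}$ are $4/\lambda$, so the part $\phi^\perp$ of $\phi$ outside that oscillator shell obeys $\|(m+1)\phi^\perp\|=O(\lambda^{-1})$. Expanding Eq. (10) and using parity as before, we find for any two eigenvectors of the shell

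$$
\langle\xi_\alpha,\xi_\beta\rangle=\frac2\lambda\langle\phi_\alpha,q^2\phi_\beta\rangle+O(\lambda^{-2})=\frac{2n+d}\lambda\,\delta_{\alpha\beta}+O(\lambda^{-2}).
$$

*Return to the lattice.* Let $\chi(\kappa)$ be a smooth cutoff equal to one on $[-1,1]^d$ and supported in $[-2,2]^d$. For $v\in\mathcal F$ and small $\gamma$,

$$
\|\kappa_\mu^Mv\|\le(C\gamma)^{M/2}\|v\|\le e^{-M}\|v\|,
$$

and the same holds with $p_\nu v$ in place of $v$. Hence $(1-\chi)v$ and $[H',\chi]v$ are $O(e^{-M})\|v\|$. Also, $\chi v$ satisfies the boundary conditions of Eq. (1).

The map $I=\chi\Pi_{\mathcal F}(\Pi_{\mathcal F}\chi^2\Pi_{\mathcal F})^{-1/2}$ is an isometry from $\mathcal F$ into the physical space. It commutes with $P$ and is exponentially close to the identity. The states $\Psi_\alpha=Iv_\alpha$ therefore have all the properties in (i). ∎

We now fix $\gamma$ and identify $\mathcal F$ with its image. Let $\mathcal D$ be the span of the $\Psi_\alpha$, $\Pi$ its projector, and $N\le C\lambda^d$ its dimension.

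## IV. Dimer dynamics

*Coherent transport.* Let $\phi$ be a normalized on-site oscillator state with at most $n$ quanta, for fixed $n$. Decomposing it into shells and applying (i) gives

$$
\big\|e^{-iHt}\phi-e^{-i[U+\omega(\hat n+d/2)]t}\phi\big\|\le C\big(\lambda^{-1/2}+\omega|t|/\lambda\big).
$$

The wavepacket thus reaches its mirror image at $t=\pi/\omega$ and keeps oscillating for any number of periods small compared with $\lambda$. Binding lasts much longer. By Eqs. (5) and (7), with a smaller $c$,

$$
\|Qe^{-iHt}\phi_0\|^2\le C/\lambda\qquad\text{for }U|t|\le e^{c\lambda}. \tag{11}
$$

*Stability at all times.* Approximate eigenstates need not be close to exact ones, since an unbound level may be resonant with them. Our main result is that this is exponentially rare. For an on-site state $\phi$, define its excitation energy in units of $U$ by

$$
W(\phi)=\frac{\langle\phi,V\phi\rangle}U+\frac{\|T\phi\|^2}{U^2}.
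$$

In particular, $W(\phi_0)\simeq2d/\lambda$.

**(ii)** *Fix $J$, $\Omega$ and $U_1\le uJ/2$, with $\lambda_1=\lambda(U_1)$ large. There is a set $\mathcal X\subset[U_1,2U_1]$ of measure*

$$
|\mathcal X|\le U_1\,(J/\Omega)^d\,e^{-c\lambda_1} \tag{12}
$$

*such that the following holds for all other $U$ in this interval. For fixed $n$, the $n$th shell is exponentially close to a subspace of the same dimension spanned by exact eigenstates of $H$, and these obey Eqs. (6) and (7). Every normalized on-site state satisfies*

$$
\sup_{t\in\mathbb R}\|Qe^{-iHt}\phi\|^2\le C\,W(\phi). \tag{13}
$$

The bound (12) is small once $\lambda_1\gg\log(J/\Omega)$. At fixed $U_1/J$ it decays exponentially in $\sqrt{J/\Omega}$.

The idea of the proof is that an eigenvalue moves with $U$ at the rate $\langle P\rangle$. We show that all competing levels move more slowly than the dimer levels, so that they are crossed quickly. The first two steps use units $U=1$.

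*Step 1: on-site states of low energy are dimers.* Let $0<\theta\le\gamma$. We claim that every on-site state can be written as

$$
\phi=\Psi+\varrho,\qquad\|\varrho\|^2\le C\theta^{-2}W(\phi),\qquad\langle\Psi,(\tilde H-1)\Psi\rangle\le CW(\phi), \tag{14}
$$

where $\Psi$ is a combination of the $\Psi_\alpha$ with $E_\alpha\le1+\theta$.

We have $\kappa^2\le Cb^2/J^2$ on the Brillouin zone and $\Omega\le C$. Hence $\|(1-\chi)\phi\|^2$ and $\langle\chi\phi,H_{\rm osc}\chi\phi\rangle$ are both at most $CW$. The vector $v=\Pi_{\mathcal F}\chi\phi$ therefore satisfies $\|\phi-Iv\|^2\le CW$ and $\langle v,\Lambda v\rangle\le CW$. By Eq. (8), both $\|(\tilde H-1)v\|^2$ and $\langle v,(\tilde H-1)v\rangle$ are at most $CW$.

Take $\Psi$ to be the spectral part of $v$ in $[1,1+\theta]$. Chebyshev's inequality bounds $\varrho$. The last bound in Eq. (14) follows because eigenvalues below $1$ are below $1/2$, where $1-E\le2(1-E)^2$.

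We also need a converse bound. For $v=\phi+\xi\in\mathcal F$, the block form of $\tilde H$ gives

$$
\langle v,(\tilde H-1)v\rangle=\langle\phi,V\phi\rangle+\langle\xi,(1-D)\xi\rangle+2\,\mathrm{Re}\langle\xi,(\tilde H-1)v\rangle .
$$

Thus $\|\xi\|^2\le4\langle v,(\tilde H-1)v\rangle+16\|(\tilde H-1)v\|^2$. We may assume $\gamma\le1/16$, and obtain

$$
\|Q\Psi\|^2\le5\,\langle\Psi,(\tilde H-1)\Psi\rangle\qquad(\Psi\in\mathcal D). \tag{15}
$$

*Step 2: all other states near this energy have an off-site part.* We claim that there is a constant $\delta>0$ such that, for $\psi\perp\mathcal D$ in the domain of $H$ and $|E-1|\le\delta$,

$$
\|Q\psi\|+\|(H-E)\psi\|\ge\delta\|\psi\| . \tag{16}
$$

Suppose otherwise, with $\|\psi\|=1$. Put $\phi=P\psi$, $\xi=Q\psi$ and $\zeta=(H-E)\psi$, so that $\|\xi\|,\|\zeta\|\le\delta$. Then

$$
(V+1-E)\phi+PT\xi=P\zeta,\qquad T\phi+Q(V+T-E)\xi=Q\zeta . \tag{17}
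$$

Let $g=(1+b^2)^{-1/2}$ and $Y=Tg^2P$. The operators $Y$, $TY$ and $YT$ are bounded by constants. Direct differentiation in $\kappa$ gives $|\nabla g|\le CJ$, $\|\nabla Y(\kappa)\|\le CJg^2$ and $\|\nabla^2Y\|\le CJ^2$.

Take the scalar product of the first equation in (17) with $g^2\phi$ and integrate by parts. Since $\Omega J^2=\lambda^{-2}$,

$$
\langle g\phi,Vg\phi\rangle\le C(\delta+\lambda^{-2}). \tag{18}
$$

Next, write

$$
VY\phi=YV\phi+\tfrac12\Omega Y\phi-2\Omega[\nabla_\kappa^2,Y]\phi .
$$

The first term is bounded by a constant, by the first equation in (17). So is the second. The third is at most $C\Omega(J\|\nabla(g\phi)\|+J^2)\le C$, by Eq. (18).

The scalar product of the second equation in (17) with $Y\phi$ now gives $\|bg\phi\|^2\le C\delta$. Hence $W(g\phi)\le C(\delta+\lambda^{-2})$. Since $1-g\le bg$, we also have $\|\phi-g\phi\|\le C\sqrt\delta$. Applying Eq. (14) to $g\phi$ with $\theta=\gamma$ yields

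$$
1=\|(1-\Pi)\psi\|\le C(\sqrt\delta+\lambda^{-1}).
$$

This is a contradiction for small $\delta$ and large $\lambda$, which proves Eq. (16).

*Step 3: resonances are rare.* Use units $U_1=1$. Divide $[1,2]$ into $O(\lambda_1)$ intervals on each of which $\mathcal F$ is fixed. Let $\varepsilon=e^{-c\lambda_1}$ bound the residuals (5), and put $\eta=\sqrt\varepsilon$.

Choose $\theta=\min(\gamma,\delta^2/20)$, and call $\alpha$ *low* if $E_\alpha\le(1+\theta)U$. By Eq. (15), a low state has

$$
\nu_\alpha\equiv\|Q\Psi_\alpha\|^2\le\delta^2/4 .
$$

Let $\mathcal E_k$ and $\Phi_k$ be the exact eigenvalues and eigenstates of $H$. Since $H\ge V-4dJ$, at most $C(J/\Omega)^d$ eigenvalues lie below $3U$. Both $H$ and $\tilde H$ are linear in $U$. Their ordered eigenvalues are Lipschitz, and the Hellmann–Feynman formula gives, almost everywhere,

$$
\mathcal E_k'=1-\|Q\Phi_k\|^2,\qquad E_\alpha'=1-\nu_\alpha .
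$$

In particular, within each of our intervals a given $\alpha$ is low on a subinterval.

Let $f$ equal one on $[-\eta,\eta]$, vanish outside $[-2\eta,2\eta]$, and be linear in between. Put $F(s)=\eta^{-1}\int_s^\infty f$. For low $\alpha$, define

$$
G_\alpha(U)=\sum_kF(\mathcal E_k-E_\alpha)-\sum_\beta F(E_\beta-E_\alpha).
$$

Then $|G_\alpha|\le C(J/\Omega)^d$. With $A=f(H-E_\alpha)$ and $f_\beta=f(E_\beta-E_\alpha)$,

$$
\eta\,G_\alpha'=\mathrm{Tr}\,[A(Q-\nu_\alpha)]-\sum_\beta f_\beta(\nu_\beta-\nu_\alpha).
$$

The spectral theorem gives $\|A\Psi_\beta-f_\beta\Psi_\beta\|\le\varepsilon/\eta$. Thus, up to $O(N\varepsilon/\eta)$ in trace norm,

$$
A=\sum_\beta f_\beta|\Psi_\beta\rangle\langle\Psi_\beta|+(1-\Pi)A(1-\Pi).
$$

The dimer terms cancel in $G_\alpha'$. Setting $y_k=(1-\Pi)\Phi_k$, we are left with

$$
\eta\,G_\alpha'=\sum_kf(\mathcal E_k-E_\alpha)\big(\|Qy_k\|^2-\nu_\alpha\|y_k\|^2\big)+O(N\varepsilon/\eta).
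$$

Now $\|(H-\mathcal E_k)y_k\|\le\|[H,\Pi]\|\le2N\varepsilon$. For the terms that contribute, Eq. (16) therefore gives

$$
\|Qy_k\|^2\ge\tfrac12\delta^2\|y_k\|^2-4N^2\varepsilon^2 .
$$

Integrating over the subinterval on which $\alpha$ is low, we obtain

$$
\int S_\alpha\,dU\le CN^2(J/\Omega)^d\sqrt\varepsilon,\qquad S_\alpha=\sum_kf(\mathcal E_k-E_\alpha)\|y_k\|^2 .
$$

Let $\mathcal X$ be the set on which $S_\alpha>\varepsilon^{1/4}$ for some low $\alpha$. Apply Markov's inequality and sum over $\alpha$ and over the intervals. After absorbing powers of $\lambda_1$ into the exponential, this gives Eq. (12).

*Step 4: eigenstates and dynamics.* Let $U\notin\mathcal X$, and let $\Pi_n$ project on the exact eigenstates within $\eta$ of an energy of the $n$th shell. Each $\Psi_\alpha$ of this shell obeys $\|(1-\Pi_n)\Psi_\alpha\|\le\varepsilon/\eta$. Conversely, $\|(1-\Pi)\Pi_n\|^2\le N\varepsilon^{1/4}$, and $\|\Pi_n\Psi_\beta\|\le C\lambda\varepsilon$ for $\beta$ in any other shell. So $\Pi_n$ is exponentially close to the projector on the shell, and the two have equal rank.

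For every low $\alpha$ and every $t$,

$$
\|(1-\Pi)e^{-iHt}\Psi_\alpha\|\le\|(1-A)\Psi_\alpha\|+\|(1-\Pi)A\|\le\sqrt\varepsilon+S_\alpha^{1/2}\le2\varepsilon^{1/8}.
$$

Finally, decompose $\phi$ as in Eq. (14). The state $e^{-iHt}\Psi$ stays exponentially close to $\mathcal D$. Both $\langle H\rangle$ and $\|He^{-iHt}\Psi\|\le C\|\Psi\|$ are conserved. The projection of this state on $\mathcal D$ therefore keeps its expectation value of $\tilde H-U$, up to an exponentially small error. That error is negligible because $\tilde H-U\ge c/\lambda$ on $\mathcal D$. Equation (15) gives $\|Qe^{-iHt}\Psi\|^2\le CW(\phi)$. The remainder $\varrho$ has constant norm, and Eq. (13) follows. ∎

*Dissociation at weak coupling.* When $U/J\to0$ at fixed $\lambda$, the bound (12) is lost. In this limit the dimer really decays, and the exponent in Eq. (11) cannot be improved beyond a constant factor.

**(iii)** *Let $d=1$ and fix a large $\lambda$. For every $t_0>0$,*

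$$
\limsup_{U/J\to0}\ \frac U{t_0}\int_0^{t_0/U}\|Pe^{-iHt}\phi_0\|^2\,dt\le\frac{16}\lambda+\frac{e^{C\lambda}}{t_0}. \tag{19}
$$

Together with Eq. (11), this places the lifetime between $e^{c\lambda}/U$ and $e^{C\lambda}/U$.

To prove it, set $U=1$ and extend $H$ by zero outside the Brillouin zone. On smooth functions with compact support in $q$ and $r$, $H$ converges to

$$
H_\infty=P+H_0,\qquad H_0=\frac{2p^2}\lambda+\frac{q\tau}{\sqrt\lambda}=2x^2-\frac i\lambda\tau\,\partial_x,\qquad x=-\frac p{\sqrt\lambda}.
$$

These functions form a core, by Nelson's commutator theorem with the comparison operator $p^2+q^2+1$. Convergence on a core implies strong convergence of the propagators, locally uniformly in time [14]. It therefore suffices to treat $H_\infty$.

Diagonalize $\tau=2\cos k$, so that $P$ becomes the average over $k\in(0,\pi)$. For $\mathrm{Im}\,z>0$, the equation $(H_0-z)\psi=g$ is of first order in $x$. We integrate it from $-\infty$ when $\tau>0$ and from $+\infty$ when $\tau<0$. Averaging over $k$ gives the kernel of $\mathcal A(z)=P(H_0-z)^{-1}P$:

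$$
\mathcal A(x,x')=\frac{i\lambda}{2\pi}K_0\big(-i\sigma\,\mathrm{sgn}(x-x')\big),\qquad K_0(\zeta)=\int_1^\infty\frac{e^{-\zeta t}\,dt}{\sqrt{t^2-1}} .
$$

Here $\sigma=\tfrac\lambda2[\Theta(x)-\Theta(x')]$ with $\Theta(x)=zx-\tfrac23x^3$, that is,

$$
\sigma=\frac\lambda2(x-x')\Big[z-\frac23(x^2+xx'+x'^2)\Big].
$$

For $\mathrm{Re}\,\zeta\ge0$ we have $|K_0(\zeta)|\le C|\zeta|^{-2/5}$. Let $\mathrm{Re}\,z\in\Delta=[1/2,3/2]$. Replacing $z$ by its real part in $|\sigma|^{-2/5}$ gives a majorant of the kernel that is square integrable and depends continuously on $\mathrm{Re}\,z$ in $L^2$. Thus $\mathcal A(z)$ is Hilbert–Schmidt and norm continuous up to $\Delta$.

For real $z\in\Delta$, let $\mathcal A_\pm$ have the kernels $(\lambda/4\pi)K_0(\mp i\sigma)$. By the integral representation of $K_0$, they are superpositions of positive rank-one kernels. Hence $0\le\mathcal A_\pm\le C\lambda$. Comparing kernels, we find

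$$
\mathrm{Im}\,\mathcal A=\mathcal A_++\mathcal A_-,\qquad\mathcal A=2i\mathcal A_++\mathcal V,\qquad\mathcal V(x,x')=\frac\lambda2\,\mathrm{sgn}(\sigma)J_0(\sigma)\,1_{x<x'},
$$

where $J_0$ is the Bessel function.

The Volterra operator $\mathcal V$ can be controlled by a bounded weight. Let $w=a\lambda\arctan x$, $s=x'-x>0$ and $\rho=1+x^2+x'^2$. Then $w(x')-w(x)\ge a\lambda s/\rho$. For $\rho\ge12$ we also have $|\sigma|\ge\lambda s\rho/12$. Since $|J_0(\sigma)|\le\min(1,|\sigma|^{-1/2})$, the kernel of $e^w\mathcal Ve^{-w}$ is bounded by

$$
\lambda e^{-a\lambda s/12}\quad(\rho\le12),\qquad C\Big(\frac\lambda{s\rho}\Big)^{1/2}e^{-a\lambda s/\rho}\quad(\rho\ge12).
$$

At fixed $x$, $\rho$ is comparable to $1+x^2$ when $s^2\le1+x^2$, and to $s^2$ otherwise. In each range the integral over $s$ is at most $Ca^{-1/2}$ for $a\ge1$. The same holds at fixed $x'$. For a large constant $a$, Schur's test gives $\|e^w\mathcal Ve^{-w}\|\le1/2$, and therefore

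$$
\|(1+\mathcal V)^{-1}\|\le\Gamma\equiv2e^{\pi a\lambda}.
$$

Suppose that $(1+\mathcal A)g=h$. Taking imaginary parts gives $\langle g,\mathcal A_+g\rangle\le\|g\|\|h\|$, so $\|\mathcal A_+g\|^2\le C\lambda\|g\|\|h\|$. From $g=(1+\mathcal V)^{-1}(h-2i\mathcal A_+g)$ we then obtain $\|g\|\le C\lambda\Gamma^2\|h\|$. By the Fredholm alternative, $1+\mathcal A$ is invertible. Consequently

$$
P(H_\infty-z)^{-1}P=1-(1+\mathcal A(z))^{-1}
$$

extends continuously to $\Delta$, where its norm is at most $e^{C\lambda}$.

Stone's formula now gives $\|P1_S(H_\infty)P\|\le e^{C\lambda}|S|$ for all intervals $S\subset\Delta$. By Kato's smoothness theorem [14], this is equivalent to

$$
\int_{\mathbb R}\|Pe^{-iH_\infty t}1_\Delta(H_\infty)\psi\|^2\,dt\le2\pi e^{C\lambda}\|\psi\|^2\quad\text{for all }\psi .
$$

Finally, $\|(H_\infty-1)\phi_0\|^2=\lambda^{-1}+3\lambda^{-2}\le2/\lambda$, so $\phi_0$ has spectral weight at most $8/\lambda$ outside $\Delta$. Splitting $\phi_0$ accordingly proves Eq. (19). ∎

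## V. Conclusions

We have shown that the tighter binding of repulsive dimers seen in Ref. [7] holds at every fixed interaction strength and in every dimension, once the trap is weak enough. The off-site fraction of the lowest repulsive dimer is asymptotically $dJ\sqrt\Omega/U^{3/2}$, while that of the attractive dimer stays finite. The repulsive dimer needs only $U^3\gg J^2\Omega$, so it can be tightly bound even when $U$ is far below the bandwidth. It survives for an exponentially long time, and forever when $U$ lies outside the set bounded in Eq. (12). The results also apply to a singlet pair in the Fermi–Hubbard model, whose spatial wavefunction obeys the same equation.

We have not computed the constants in the exponents, and the upper bound on the lifetime is proved only in the one-dimensional weak-coupling limit. Finding the exact tunnelling action, and describing the dynamics at the exceptional couplings for fixed $U/J$, are natural next steps.
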